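\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Inverse synchronizations in coupled time-delay systems under a time-averaged stability condition of nearly optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Inverse anticipatory, inverse complete and inverse lag synchronizations of time-delay systems with inhibitory coupling are known to be stable if the damping $a$ exceeds the delayed gain $|b_2f'(x(t))|$ at every instant. We prove that the gain can be replaced by its long-time power mean of order $q$, with no loss in the constant or in the decay rate, whenever $q\ge 8+(1+a\tau_1)^2/\pi^2$, where $\tau_1$ is the feedback delay. The replacement fails for $q\le 1+[(1+a\tau_1)^2-1]/\pi^2$, even in the Ikeda system. The critical order is thus determined to within an additive constant at all delays. Local and global synchronization beyond the Krasovskii-Lyapunov bound follow for piecewise linear and Ikeda systems.
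\end{abstract}

\maketitle

{\bfseries The usual analytical test for synchronization of time-delay systems compares the damping with the steepest slope of the nonlinearity. It ignores how rarely the drive may visit that slope. Using the mean slope instead is wrong, because a perturbation can return after each delay just when the slope is large. We show that a sufficiently high moment of the slope does give a correct test, and we find how high it must be. The test needs only the amplitude distribution of the drive and assumes nothing about its correlations.}

\section{Introduction}

Synchronization of chaotic oscillators takes many forms \cite{prk}. Delay adds to them, since a response may run ahead of its drive as well as behind it \cite{voss}. In inverse synchronization the response $y$ reproduces the drive $x$ with the opposite sign, $y(t)=-x(t-\hat\tau)$. This has been observed in laser diodes \cite{siva} and studied in Ikeda systems \cite{shah}.

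Senthilkumar, Kurths and Lakshmanan \cite{skl} showed that an inhibitory coupling produces the anticipatory, complete and lag versions of this state as the coupling delay is varied. From a Krasovskii-Lyapunov functional, as used earlier by Pyragas \cite{pyr}, they obtained the sufficient condition
\begin{equation}
a>|b_2f'(x(t-\tau_2))|\quad\mbox{for all }t,
\label{old}
\end{equation}
in the notation of Eqs.~(\ref{sys}) below. Halanay's inequality \cite{hal} supplies a decay rate in terms of the supremum of the right-hand side. Time-dependent couplings and delays were treated in Refs.~\cite{zhou,skl2,spbok}.

Several later results allow the gain to exceed the damping at times. Some bound a weighted integral of the gain uniformly in time; see the review \cite{bbd}. Others extend Halanay's inequality for variable delays \cite{llc,mmk}, or characterize stability through an unknown auxiliary function \cite{gh}. For long delays, thresholds have also been expressed through the Lyapunov exponent of the drive \cite{flun}, which must then be computed. For plain averages of the gain the closest results are negative. Integral domination by the damping does not imply stability for variable delays \cite{bbd}. In periodic renewal equations the geometric mean bounds the growth rate from \emph{below} \cite{cgp}, and the arithmetic mean can err in either direction because of a resonance between period and delay \cite{cgl}.

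In this paper we prove that (\ref{old}) can be replaced by
\begin{equation}
a>|b_2|\left(\overline{|f'(x)|^q}\right)^{1/q},
\label{new}
\end{equation}
where $\overline h=\limsup_{t\to\infty}t^{-1}\int_0^th$, provided that
\begin{equation}
q\ge q_+=8+\frac{(1+a\tau_1)^2}{\pi^2}.
\label{qplus}
\end{equation}
Condition (\ref{old}) corresponds to $q=\infty$. We also prove that (\ref{new}) does not imply stability if
\begin{equation}
1\le q\le q_-=1+\frac{(1+a\tau_1)^2-1}{\pi^2}.
\label{qminus}
\end{equation}
The difference $q_+-q_-$ is below $7.2$ at every delay. To our knowledge, no finite order was previously known to suffice in (\ref{new}). All results are analytical.

The paper is arranged as follows. Section II derives the stability condition and the lower bound on its order. Section III applies it to piecewise linear systems. Section IV treats Ikeda systems and shows that the lower bound is realized by their own orbits. Section V contains a summary.

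\section{Coupled system and the stability condition}

\subsection{The error equation}

The drive and the response of Ref.~\cite{skl} are
\begin{subequations}
\label{sys}
\begin{align}
\dot x&=-ax+b_1f(x(t-\tau_1)),\\
\dot y&=-ay+b_2f(y(t-\tau_1))-b_3f(x(t-\tau_2)),
\end{align}
\end{subequations}
with $a,\tau_1>0$, $\tau_2\ge0$ and $b_1=b_2+b_3$. We take $f$ odd and globally Lipschitz, and the drive is started before $t=-\tau_2$. Put $\Delta(t)=y(t)+x(t-\tau_2+\tau_1)$ and $X(t)=x(t-\tau_2)$. Then, exactly,
\begin{equation}
\dot\Delta=-a\Delta+b_2\left[f(X)-f(X-\Delta(t-\tau_1))\right].
\label{err}
\end{equation}
The state $\Delta=0$ is
\begin{enumerate}
\item inverse anticipatory synchronization if $\tau_2<\tau_1$,
\item inverse complete synchronization if $\tau_2=\tau_1$,
\item inverse lag synchronization if $\tau_2>\tau_1$.
\end{enumerate}
In all three cases the problem is to estimate the solutions of
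\begin{equation}
\dot\Delta=-a\Delta+p(t)\Delta(t-\tau_1),
\label{lin}
\end{equation}
where $p=b_2f'(X)$ in the linear approximation.

\subsection{An entropy balance for the error}

We first study the normalized equation
\begin{equation}
\dot u=-u+g(t)u(t-\tau),\qquad u=1\ \mbox{ for }t\le0.
\label{norm}
\end{equation}
Here $g$ is measurable, bounded above and away from zero, and equal to $1$ outside an interval $[0,t_*]$. Write $T=1+\tau$ and $h_\pm(t)=h(t\pm\tau)$. Integrals without limits extend over the whole line. For $A,B>0$ let
\[
\psi(A,B)=A\ln(A/B)-A+B\ \ge\ (\sqrt A-\sqrt B)^2 .
\]
This function is jointly convex and homogeneous of degree one, and hence subadditive.

The equation $\lambda+1=e^{-\lambda\tau}$ has the simple root $0$, and its other roots have negative real parts. The positive function $u$ therefore converges exponentially to a constant $u_\infty$ \cite{hvl}. Since $u+\int_{t-\tau}^tu$ is constant for $t\ge t_*$,
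\begin{equation}
0<u(t_*)\le Tu_\infty .
\label{uinf}
\end{equation}

Let $w>0$ solve the adjoint equation $\dot w=w-g_+w_+$ backward in time, with $w=1/u_\infty$ for $t\ge t_*$. It likewise converges exponentially as $t\to-\infty$. Define $R=wgu_-$ and $M=wu$. Then
\begin{equation}
\dot M=R-R_+,\qquad M(t)+\int_t^{t+\tau}R=T.
\label{cons}
\end{equation}
The first relation follows by differentiation, and the constant in the second is read off at $t=+\infty$. It forces $w\to1$ at $-\infty$. Thus $R$ and $M$ are bounded above and away from zero, and tend exponentially to $1$ at both ends. This justifies the integrations below. Set
\[
D=\int\psi(R,M),\qquad H=\int\psi(R,1).
\]

We have $\dot u/u=R/M-1$ and $\ln g=\ln(R/M)+\ln(u/u_-)$. By (\ref{cons}) and Fubini's theorem,
\[
\int R\ln\frac u{u_-}=\int\frac{\dot u}u\,(T-M)=T\ln u_\infty-\int(R-M).
\]
Hence $T\ln u_\infty=\int R\ln g-D$. Moreover $\psi(R,g^q)\ge0$ means that $qR\ln g\le\psi(R,1)+g^q-1$. Therefore
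\begin{equation}
qT\ln u_\infty\le\int(g^q-1)+H-qD.
\label{balance}
\end{equation}

The ingredients of this balance are classical. The functional $D$ is essentially Percus's free energy of hard rods of length $\tau$ \cite{percus}, and adjoint weights are used in Refs.~\cite{cgp,cgl}. The new step is the following comparison.

\subsection{The entropy inequality}

\noindent\textbf{Lemma.} {\it With $R$ and $M$ as above,}
\begin{equation}
H\le\left(8+T^2/\pi^2\right)D.
\label{key}
\end{equation}

The proof has five steps. The idea is that $R$ is nearly $T$-periodic when $D$ is small, so that a sharp inequality on the circle can be used on every window of length $T$.

\emph{(i) A lower bound for $D$.} We use a test function in the manner of Donsker and Varadhan \cite{dv}. Let
\[
U(t)=\int_0^\infty e^{-\theta}\sqrt{R(t-\theta)}\,d\theta,
\]
so that $U+\dot U=\sqrt R$. With $z=\sqrt R/U$, the inequality $\psi(R,Mz)\ge0$ reads $\psi(R,M)\ge R\ln z-M\dot U/U$. Integration by parts and (\ref{cons}) give
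\[
D\ge\int R\ln z+\int(R-R_+)\ln U=\frac12\int R\ln\frac R{U_-^2}.
\]
Also $\int(R-U_-^2)=\int(R-U^2)=\int\dot U^2$. Hence
\begin{equation}
2D\ge D_1+I,
\label{dlow}
\end{equation}
where $D_1=\int\psi(R,U_-^2)$ and $I=\int\dot U^2$.

Let $\hat U$ be the unitary Fourier transform of $U-1$. Since $D_1\ge\int(U+\dot U-U_-)^2$, we have
\begin{equation}
I=\int k^2|\hat U|^2\,dk,\qquad D_1\ge\int \chi(k)|\hat U|^2\,dk,
\label{four}
\end{equation}
where $\chi(k)=|1+ik-e^{-ik\tau}|^2$. In polar form,
\begin{equation}
\chi=(\rho-1)^2+4\rho\sin^2\frac{k\tau+\arctan k}2,
\label{polar}
\end{equation}
with $\rho=\sqrt{1+k^2}$.

\emph{(ii) The window means.} Let $\langle\cdot\rangle_t$ denote the mean over $[t,t+T]$. For any $c>0$,
\[
\langle\psi(R,c)\rangle_t=\langle\psi(R,\langle R\rangle_t)\rangle_t+\psi(\langle R\rangle_t,c).
\]
Using this once with $c=1$ and once with general $c$, we get
\begin{equation}
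\langle\psi(R,1)\rangle_t\le\langle\psi(R,c)\rangle_t+\psi(\langle R\rangle_t,1).
\label{chain}
\end{equation}

By (\ref{cons}), $T\langle R\rangle_t=T+\int_t^{t+1}R-M(t+1)$. Insert $M(t+1)=\int_0^1(M+\theta\dot M)(t+\theta)\,d\theta$ to obtain $T\langle R\rangle_t=T+A-B$, where
\begin{align*}
A&=\int_0^1[(1-\theta)R+\theta R_+](t+\theta)\,d\theta,\\
B&=\int_0^1M(t+\theta)\,d\theta\le T.
\end{align*}
Subadditivity and convexity yield
\begin{align*}
&T\psi(\langle R\rangle_t,1)=\psi(A+T-B,\,T)\le\psi(A,B)\\
&\le\int_0^1[(1-\theta)\psi(R,M)+\theta\psi(R_+,M)](t+\theta)\,d\theta .
\end{align*}
Now $D-\int\psi(R_+,M)=-\int\dot M\ln M=0$. Integrating over $t$, we find
\begin{equation}
\int\psi(\langle R\rangle_t,1)\,dt\le D/T\le D.
\label{means}
\end{equation}

\emph{(iii) Fluctuations within a window.} Set
\[
Q=7+\frac{T^2}{\pi^2},\qquad s=\frac{2Q}{Q-3}\in(2,4).
\]
With $Y=U_-^sc^{1-s/2}$, direct expansion gives
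\begin{align*}
\psi(R,U_-^2)&-\left(1-\tfrac2s\right)\psi(R,c)\\
&=\tfrac2s\psi(R,Y)-\tfrac2sY-\left(1-\tfrac2s\right)c+U_-^2 .
\end{align*}
Choose $c=\langle U_-^s\rangle_t^{2/s}$, so that $\langle Y\rangle_t=c$. Averaging over the window gives
\begin{equation}
\left(1-\tfrac2s\right)\langle\psi(R,c)\rangle_t\le\langle\psi(R,U_-^2)\rangle_t+J(t),
\label{tri}
\end{equation}
where $J(t)=\langle U_-^s\rangle_t^{2/s}-\langle U_-^2\rangle_t$.

We now use the sharp fractional Sobolev inequality of Lieb and Beckner \cite{lieb,beck}. For $2<s<\infty$ and a function $h$ on a circle of total measure one, with Fourier coefficients $h_n$, it states that
\begin{equation}
\|h\|_s^2\le\sum_{n\in\mathbb Z}\gamma_{|n|}|h_n|^2,\qquad
\gamma_n=\prod_{j=0}^{n-1}\frac{sj+s-1}{sj+1}.
\label{lb}
\end{equation}
Continuity of $h$ is not required, so we may apply it to $U_-$ on $[t,t+T]$ with the ends identified.

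Put $\omega_n=(\gamma_n-1)/(s-2)$, $\kappa=T/2\pi$ and $\xi=\kappa k$. For $n\ne0$, the $n$th coefficient, as a function of $t$, is a convolution of $U_--1$ with a modulated box. Plancherel's theorem gives
\begin{gather*}
\int J\le(s-2)\int\Omega(\xi)|\hat U|^2\,dk,\\
\Omega(\xi)=\sum_{n\in\mathbb Z}\omega_{|n|}\frac{\sin^2\pi\xi}{\pi^2(\xi-n)^2}.
\end{gather*}
Integrate (\ref{chain}) over $t$ and use (\ref{means}), (\ref{tri}) and $s/(s-2)=Q/3$. The result is
\begin{equation}
H\le\frac Q3D_1+s\int\Omega(\xi)|\hat U|^2\,dk+D.
\label{hup}
\end{equation}

\emph{(iv) A bound for $\Omega$.} The increments
\[
e_n=\omega_{n+1}-\omega_n=\frac{\gamma_n}{sn+1}=\prod_{j=1}^n\frac{sj-1}{sj+1}
\]
are positive and decrease from $e_0=1$. As $\omega_0=0$, it follows that $\omega_n\le n$ and $\omega_{|n+j|}\le\omega_{|n|}+\omega_{|j|}$. Since $s<4$, we also have $e_1\le3/5$ and
\[
e_n^2\le\prod_{j=1}^n\frac{4j-1}{4j+3}=\frac3{4n+3}.
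\]

Let $n_0$ be an integer nearest to $\xi$, and put $\delta=|\xi-n_0|$ and $\sigma=|\sin\pi\xi|$. The weights multiplying $\omega_{|n|}$ in $\Omega$ sum to one. Also $(j-\delta)^{-2}+(j+\delta)^{-2}$ is largest at $\delta=1/2$. Therefore
\begin{gather*}
\Omega(\xi)\le|n_0|+\frac{\sigma^2}{\pi^2}\sum_{n\ge0}e_nW_n,\\
W_n=\sum_{j>n}\left[(j-\tfrac12)^{-2}+(j+\tfrac12)^{-2}\right].
\end{gather*}
Here $W_0=\pi^2-4$. For $n\ge1$,
\[
W_n\le(n+\tfrac12)^{-2}+\frac2{n+1}\le\frac2n ,
\]
and in particular $W_1\le13/9$. Thus
\begin{align*}
\sum_{n\ge0}e_nW_n&\le\pi^2-4+\frac{13}{15}+\sqrt3\sum_{n\ge2}n^{-3/2}\\
&\le\pi^2-4+\frac{13}{15}+2\sqrt2<\pi^2,
\end{align*}
where the last sum was bounded by the integral from $3/2$.

Next, $|n_0|\le\xi^2$ unless $1/2\le|\xi|<1$. In that range $\delta\le\sigma/2$, so $1=(|\xi|+\delta)^2\le\xi^2+|\xi|\sigma+\sigma^2/4$. In all cases, then,
\begin{equation}
\Omega(\xi)\le\xi^2+\min(|\xi|,1)\,\sigma+\tfrac54\sigma^2 .
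\label{om}
\end{equation}

\emph{(v) Conclusion.} We have $\sigma=|\sin(kT/2)|$ and $|k-\arctan k|\le k^2/4$. Equation (\ref{polar}) therefore gives
\[
2\sigma\le\sqrt\chi+k^2/4 .
\]
This has two consequences. First,
\begin{align*}
\min(|\xi|,1)\,\sigma&\le\tfrac12\kappa|k|\sqrt\chi+\tfrac18k^2\\
&\le\tfrac13\kappa^2\chi+\tfrac5{16}k^2 .
\end{align*}
Second, $4\sigma^2\le\chi+k^2$. This is clear if $2\sigma\le k^2/4$, and otherwise $\chi\ge(2\sigma-k^2/4)^2\ge4\sigma^2-k^2$. Inserting both in (\ref{om}),
\begin{align*}
\Omega(\xi)&\le\kappa^2k^2+\tfrac13\kappa^2\chi+\tfrac58k^2+\tfrac5{16}\chi\\
&\le(\kappa^2+1)\left(k^2+\tfrac13\chi\right).
\end{align*}
Finally, $s(\kappa^2+1)=Q/2$. Equations (\ref{hup}), (\ref{four}) and (\ref{dlow}) yield
\[
H\le\frac Q3D_1+\frac Q2\left(I+\frac{D_1}3\right)+D\le(Q+1)D,
\]
which is (\ref{key}). \hfill$\square$

\subsection{The averaged stability condition}

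Write $\|\Delta_0\|$ for the maximum of $|\Delta|$ on $[-\tau_1,0]$. For $0<m\le a$, let $\lambda(m)\le0$ be the real root of
\[
\lambda+a=me^{-\lambda\tau_1}.
\]
We can now replace the supremum in Halanay's estimate by a mean.

\medskip
\noindent\textbf{Theorem 1.} {\it Let $p$ be measurable and locally bounded, $q\ge q_+$ and $0<m\le a$. At every time $t_1>0$ for which $\int_0^{t_1}|p|^q\le m^qt_1$, the solutions of (\ref{lin}) satisfy}
\begin{equation}
|\Delta(t_1)|\le(1+a\tau_1)\,e^{\lambda(m)t_1}\|\Delta_0\|.
\label{decay}
\end{equation}

\emph{Proof.} Let $\lambda=\lambda(m)$ and $a'=a+\lambda\in(0,a]$. Put $\Delta(t)=e^{\lambda t}\tilde\Delta(a't)$, $\tau=a'\tau_1$ and $t_*=a't_1$. In the new time, $\tilde\Delta$ obeys the differential equation in (\ref{norm}) with coefficient $p/m$. Its initial data are bounded by $\|\Delta_0\|$.

Take $g=\max(|p|/m,\varepsilon)$ on $[0,t_*]$, with $\varepsilon>0$, and $g=1$ elsewhere. Variation of constants on successive delay intervals gives $|\tilde\Delta|\le\|\Delta_0\|u$ on $[0,t_*]$. Since $T\le1+a\tau_1$, the Lemma gives $H\le qD$. By (\ref{balance}),
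\[
qT\ln u_\infty\le\int(g^q-1)\le\varepsilon^qt_* .
\]
Now use (\ref{uinf}) and let $\varepsilon\to0$. \hfill$\square$

\medskip
The rate cannot be improved, because $p\equiv m$ has the solution $e^{\lambda(m)t}$. Among all gains with a given mean of order $q\ge q_+$ not exceeding $a$, the constant one is thus the least stable.

To treat the nonlinear equation (\ref{err}), define for $0<r\le\infty$ the largest chord slope
\[
\ell_r(x)=\sup_{0<|h|\le r}\frac{|f(x)-f(x-h)|}{|h|}.
\]

\noindent\textbf{Theorem 2.} {\it Let $q\ge q_+$, and suppose that a drive trajectory satisfies}
\begin{equation}
|b_2|\left(\overline{\ell_r(x)^q}\right)^{1/q}<m<a .
\label{nl}
\end{equation}
{\it Then there is a constant $C$, depending on the trajectory, such that $|\Delta(t)|\le Ce^{\lambda(m)t}\|\Delta_0\|$ for $t\ge0$ whenever $\|\Delta_0\|\le r/C$. This holds for every $\tau_2$. If $r=\infty$, all initial states of the response synchronize.}

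\medskip
\emph{Proof.} Let $\Gamma$ solve (\ref{lin}) with $p=|b_2|\ell_r(X)$ and initial data $1$. The shift by $\tau_2$ does not affect the average, so Theorem~1 applies at all large times. Hence $\Gamma(t)\le Ce^{\lambda(m)t}$ for $t\ge0$ and some $C\ge1$.

While $|\Delta(t-\tau_1)|\le r$, the bracket in (\ref{err}) is at most $\ell_r(X)|\Delta(t-\tau_1)|$ in modulus. If $\|\Delta_0\|\le r/C$, induction over delay intervals gives $|\Delta|\le\|\Delta_0\|\Gamma\le r$ for all time. \hfill$\square$

\medskip
If $f'$ is uniformly continuous, then $\ell_r\to|f'|$ uniformly as $r\to0$. Condition (\ref{new}) then implies local exponential synchronization.

\subsection{The order cannot be lowered much further}

\noindent\textbf{Theorem 3.} {\it If $1\le q\le q_-$, there is a positive periodic $p$ with $\overline{p^q}<a^q$ for which (\ref{lin}) has an exponentially growing solution.}

\medskip
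\emph{Proof.} The mechanism is the resonance of Ref.~\cite{cgl}. Scale time so that $a=1$ and $\tau_1=\tau$. Let $k_0>0$ solve
\[
k_0\tau+\arctan k_0=2\pi .
\]
Consider any family of continuous functions of period $2\pi/k$ with
\begin{equation}
g=1+\varepsilon\cos kt+O(\varepsilon^2),
\label{mod}
\end{equation}
uniformly in $t$, where $k\to k_0$ as $\varepsilon\to0$.

The map $u\mapsto\int_0^\infty e^{-\theta}(gu_-)(t-\theta)\,d\theta$ is compact and strongly positive on continuous periodic functions. By the Krein-Rutman theorem there are $\mu>0$ and a positive periodic $u=1+v$, with $\overline v=0$, such that $\dot u+u=\mu gu_-$. Averaging gives $\mu\,\overline{gu_-}=1$, so $\mu=1+O(\varepsilon)$. Further,
\[
\dot v+v-v_-=(\mu g-1)(1+v_-).
\]
The left side multiplies the $n$th harmonic by a factor of modulus $\sqrt{\chi(nk)}$. By (\ref{polar}) this is at least a positive constant times $|n|$. So $v=O(\varepsilon)$ in $H^1$, and then $v$ and $\dot v$ are $O(\varepsilon)$ uniformly.

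It follows that $\mu=1+O(\varepsilon^2)$, and the right side equals $\varepsilon\cos kt+O(\varepsilon^2)$. Consequently
\begin{align*}
\overline{\ln\mu g}&=\overline{\ln(1+\dot u/u)}=-\tfrac12\overline{\dot v^2}+O(\varepsilon^3)\\
&=-\frac{\varepsilon^2k^2}{4\chi(k)}+O(\varepsilon^3).
\end{align*}
Expanding $\exp(q\ln\mu g)$ now gives
\begin{equation}
\overline{(\mu g)^q}=1+\frac{q\varepsilon^2}4\left(q-\frac{k^2}{\chi(k)}\right)+O(\varepsilon^3).
\label{exp}
\end{equation}

Put $\vartheta=\arctan k_0$ and $\zeta=\tan(\vartheta/2)\in(0,1)$. By (\ref{polar}), $k_0^2/\chi(k_0)=\zeta^{-2}$. Moreover
\[
T=\pi(\zeta^{-1}-\zeta)+1-\vartheta\cot\vartheta,
\]
and $1-\vartheta\cot\vartheta\le1-\cos\vartheta\le\zeta$. So $T/\pi\le\zeta^{-1}-(1-1/\pi)\zeta$. Squaring and using $\zeta<1$, we obtain
\[
\zeta^{-2}>1+(T^2-1)/\pi^2=q_-.
\]

Thus (\ref{exp}) is less than $1$ for small $\varepsilon$. Take $p=(1+\eta)\mu g$, with $\eta>0$ so small that still $\overline{p^q}<1$. For small $\nu>0$, the function $e^{\nu t}u$ is a positive subsolution of (\ref{lin}). By comparison, the solution with the same initial data grows exponentially. \hfill$\square$

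\medskip
Power means increase with $q$. There is therefore a critical order $q^*$ above which $\overline{|p|^q}<a^q$ always implies decay and below which it does not. We have shown that $q_-\le q^*\le q_+$, and in particular
\[
q^*=(1+a\tau_1)^2/\pi^2+O(1).
\]

The constancy of the delay is essential. Take $a=1$ and replace $\Delta(t-\tau)$ by $\Delta(n\tau)$ on $[n\tau,(n+1)\tau)$. Let $p=0$ on the first half of each such interval and $p=(1-e^{-\tau/2})^{-1}$ on the second. Then $\Delta(n\tau)$ grows by the factor $1+e^{-\tau}$ at each step, although $\overline{p^q}<1$ for all $q\le(e^{\tau/2}-1)\ln2$. At long delays, Theorem~1 therefore cannot follow from any criterion that also covers variable delays.

\section{Inverse synchronizations in coupled piecewise linear systems}

The first example of Ref.~\cite{skl} is the odd function with
\[
f(x)=\begin{cases}x,&0\le x\le0.8,\\2-1.5x,&0.8<x\le4/3,\\0,&x>4/3.\end{cases}
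\]
Two conditions were proposed there: the general one $a>1.5b_2$, and the weaker one $a>b_2$. The second does not follow from (\ref{old}) once the drive visits the steep pieces. Theorem~2 gives a rigorous interpolation between them.

\subsection{Local synchronization}

Fix $r>0$. Let $\phi$ be the upper limit of the fraction of time that the drive spends within distance $r$ of the set $0.8\le|x|\le4/3$. At those times $\ell_r\le1.5$, and at all others $\ell_r\le1$. All three inverse synchronizations are therefore locally exponentially stable if
\begin{equation}
a>|b_2|\left[1+(1.5^q-1)\phi\right]^{1/q},\qquad q=q_+ .
\label{pwl}
\end{equation}
This reduces to the two conditions above at $\phi=1$ and $\phi=0$. It is strictly weaker than $a>1.5|b_2|$ whenever $\phi<1$. For the value $a\tau_1=8$ used in Ref.~\cite{skl}, $q_+\approx16.2$.

\subsection{Global synchronization}

No chord of $f$ has slope above $1$. Further, $f(x)+x$ equals $2x$ for $|x|\le2/3$, is at least $4/3$ for $x\ge2/3$, and is odd. Hence no chord starting in $|x|\le2/3$ has slope below $-1$, and $\ell_\infty\le1$ there. If $\phi$ is taken to be the upper fraction of time with $|x|>2/3$, then (\ref{pwl}) gives synchronization from every initial state of the response.

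\section{Inverse synchronizations in coupled Ikeda systems}

Now let $f(x)=\sin x$. In Ref.~\cite{skl}, condition (\ref{old}) was evaluated at $x=5$, which gave $a>0.284b_2$. However, a drive that changes sign passes through $\cos x=1$, so (\ref{old}) really requires $a>|b_2|$. No condition valid for all drive trajectories can go beyond $b_2=a$, since for $x\equiv0$ and $b_2>a$ the error equation is linearly unstable.

\subsection{Local synchronization}

By Theorem~2 it suffices that $a^q>|b_2|^q\,\overline{|\cos x|^q}$ for some $q\ge q_+$. This average can be bounded through the power of the drive. Square the relation $\dot x+ax=b_1\sin x(t-\tau_1)$ and average. Since $x$ is bounded, the cross term drops out, and $\overline{\cos^2x}=1-\Sigma$ with
\[
\Sigma=\liminf_{t\to\infty}\frac1{b_1^2t}\int_0^t(\dot x^2+a^2x^2).
\]
Local exponential synchronization thus holds if
\begin{equation}
a>|b_2|(1-\Sigma)^{1/q_+}.
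\label{ikloc}
\end{equation}

\subsection{Global synchronization}

We have $\sin x-\sin(x-h)=\cos x\sin h+\sin x\,(1-\cos h)$. By the Cauchy-Schwarz inequality, its square is at most
\[
\left(\cos^2x+\tfrac34\sin^2x\right)\left[\sin^2h+\tfrac43(1-\cos h)^2\right].
\]
With $z=\sin(h/2)$, the second factor is $4z^2+\frac43z^4\le4\arcsin^2z\le h^2$. Hence $\ell_\infty^2\le1-\frac14\sin^2x$. For $q\ge8$, convexity gives
\[
\ell_\infty^q\le\left(1-\tfrac14\sin^2x\right)^4\le1-\tfrac23\sin^2x .
\]
Every response therefore synchronizes exponentially if
\begin{equation}
a>|b_2|\left(1-\tfrac23\Sigma\right)^{1/q_+}.
\label{ikglob}
\end{equation}
So every Ikeda drive with $\Sigma>0$, chaotic or not, is globally synchronized on an explicit range of $b_2$ that extends beyond the Krasovskii-Lyapunov bound.

\subsection{Failure of low-order averages}

The gains in Theorem~3 occur in the Ikeda system itself. Take $a=1$ and $\tau_1=\tau$. For $x^*\in(2\pi,5\pi/2)$, the point $x^*$ is an equilibrium of the drive with $b_1=x^*/\sin x^*$. Its characteristic equation is $\lambda+1=\beta e^{-\lambda\tau}$, where $\beta=x^*\cot x^*$ decreases from $\infty$ to $0$ with nonzero derivative.

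At $\beta=\sqrt{1+k_0^2}$ the only roots on the imaginary axis are $\pm ik_0$. They are simple and cross transversally, because
\[
\frac{d\lambda}{d\beta}=\frac1{\beta\,[\tau+(1+\lambda)^{-1}]}
\]
has positive real part there. The Hopf theorem \cite{hvl} gives, at nearby parameter values, periodic drives
\[
x=x^*+\varepsilon'\cos kt+O(\varepsilon'^2),\qquad k\to k_0 .
\]
After a shift of time, $g=\cos X/\cos x^*$ has the form (\ref{mod}) with $\varepsilon=\varepsilon'\tan x^*$.

Choose $b_2=(1+\eta)\mu/\cos x^*$ as in the proof of Theorem~3. Then $b_2=(1+\eta)\mu b_1/\beta<b_1$ for small $\varepsilon$ and $\eta$, so the coupling is inhibitory. For any given $q\le q_-$, condition (\ref{new}) holds, and yet the synchronized state is linearly unstable. These drives are unstable periodic orbits; we make no such claim about attracting ones.

\section{Summary and conclusion}

We have shown that the pointwise condition for inverse anticipatory, complete and lag synchronizations can be replaced by a time-averaged one with the same constant. The error then decays at least as fast as for a constant gain equal to the mean. The lowest admissible order of the mean lies between $q_-$ and $q_+$, which differ by less than $7.2$ at all delays. Theorem~1 concerns the linear equation (\ref{lin}) alone, so it applies equally to direct synchronization.

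The condition is sufficient, but it is not necessary for an individual drive, since it ignores the sign and the temporal arrangement of $f'(x(t))$. For instance, suppose that an Ikeda drive with $a=1$ and $\tau_1=4$ were uniformly distributed modulo $\pi$. Then $q=12$ would raise the proved range from $b_2<1$ to $b_2<(924/4096)^{-1/12}\approx1.13$, whereas the simulations of Ref.~\cite{skl} place the transition at $2.88$. The exact value of $q^*$ also remains open. Equation (\ref{exp}) suggests that it is $\max_kk^2/\chi(k)$, with $\tau=a\tau_1$.

\end{document}
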